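\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conject}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bs}{\backslash}
\newcommand{\nf}{\operatorname{nf}}

\title[Garside shadows and two-sided normal forms]{Garside shadows, low elements, and two-sided normal forms in Artin--Tits monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, Artin--Tits monoids, Garside families, low elements, weak order, biautomatic structures}

\begin{document}

\begin{abstract}
A finite Garside shadow in a Coxeter system defines a greedy normal form on the associated Artin--Tits monoid. This normal form is always automatic for left multiplication, and it is known to be biautomatic on the Coxeter group. We ask whether it can be made biautomatic on the whole monoid.

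Our first main result is that the answer is negative in general. If the Coxeter system has a standard parabolic subgroup of type $\tilde A_n$ with $n\geq 3$, then \emph{no} finite Garside shadow has a biautomatic normal form. Our second main result is that the answer is positive in large type, which includes $\tilde A_2$.

Both proofs rest on a criterion, obtained from the finiteness of the set of low elements: the normal form is biautomatic if and only if multiplying on the right by a generator never shortens it by more than a constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $M$ be its Artin--Tits monoid. A \emph{Garside shadow} is a subset $B\subseteq W$ containing $S$ and closed under suffixes and under joins in the right weak order. Dyer and Hohlweg~\cite{DH} proved that the \emph{low elements} form a finite Garside shadow. Every Garside shadow lifts to a Garside family in $M$, see~\cite{DDH}, and so gives a \emph{greedy normal form}: one repeatedly removes from $g\in M$ its largest prefix lying in $B$.

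When $B$ is finite, a finite automaton computes the effect of left multiplication by a generator on this normal form. We call $B$ \emph{biautomatic} if the same holds for right multiplication; see \S\ref{sse:Auto}. Our first main result is that biautomatic Garside shadows need not exist.

\begin{thm}\label{thm:Main1}
If $(W,S)$ has a standard parabolic subgroup of type $\tilde A_n$ with $n\geq 3$, then no finite Garside shadow in $(W,S)$ is biautomatic.
\end{thm}

The hypothesis says that the Coxeter graph contains an induced unlabelled cycle with at least four vertices. Our second main result shows that three vertices are not enough. Recall that $(W,S)$ is of \emph{large type} if $m_{st}\geq 3$ for all $s\neq t$ in $S$, the value $\infty$ being allowed.

\begin{thm}\label{thm:Main2}
If $(W,S)$ is of large type, then the smallest Garside shadow in $(W,S)$ is biautomatic.
\end{thm}

\begin{cor}\label{cor:Main}
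The Coxeter system of type $\tilde A_n$ has a biautomatic Garside shadow if and only if $n\leq 2$.
\end{cor}

\smallskip

Finite Garside families were sought in order to extend the algorithmic theory of spherical Artin--Tits groups to all types. The word problem for all Artin--Tits groups has recently been solved by other methods~\cite{OAI}. The existence of biautomatic structures is, to our knowledge, still open. It is known for instance in spherical type, where Charney~\cite{Ch} derived it from the greedy normal form, and in large type and type FC by work of Huang and Osajda~\cite{HO1,HO2}.

There was good evidence that Garside shadows would settle the question at least for the monoid. Osajda and Przytycki~\cite{OP} proved that all Coxeter groups are biautomatic, and Dos Santos~\cite{DS} showed that \emph{every} finite Garside shadow yields a biautomatic structure on $W$. Theorem~\ref{thm:Main1} shows that this does not lift from $W$ to $M$, however large the finite shadow is chosen. If a further generator commutes with the $\tilde A_n$ subgroup, the normal forms do not even fellow travel asynchronously (Corollary~\ref{cor:Async}).

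\smallskip

Write $\|g\|_B$ for the number of factors in the greedy normal form of $g$. Both theorems are deduced from the following criterion.

\begin{thm}\label{thm:Main3}
A finite Garside shadow $B$ is biautomatic if and only if there is a constant $C\in\mathbb N$ such that
\[
(\heartsuit)\qquad \|g\|_B\leq \|gs\|_B+C\qquad\text{for all $g\in M$ and $s\in S$.}
\]
\end{thm}

We prove Theorem~\ref{thm:Main3} in \S\ref{se:Low}. The key point is that a prefix of $gs$ differs from a prefix of $g$ by the inverse of a low element. In \S\ref{se:Affine} we show that, in type $\tilde A_n$ with $n\geq3$, Condition~$(\heartsuit)$ and the closure properties of $B$ together force arbitrarily long elements into $B$. Large type is treated in \S\ref{se:Large}.

\smallskip

These results fall short of deciding whether all Artin--Tits groups, or even all Artin--Tits monoids, are biautomatic. Theorem~\ref{thm:Main1} rules out the normal forms that come from Garside shadows. It does not rule out other languages, nor Garside families of $M$ that are not contained in $W$. We expect that some other language works.

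\begin{conject}
Every finitely generated Artin--Tits monoid is biautomatic.
\end{conject}

\section{Garside shadows and normal forms}\label{se:Garside}

This section fixes the notation and recalls standard facts; see~\cite{BS,Found,Mi}. We include the short proofs that concern Garside shadows.

\subsection{The monoid and the weak order}\label{sse:Monoid}

The monoid $M$ is generated by $S$ subject to the braid relations. We write $e$ for its identity, $\ell$ for its length function and $M_I$ for the submonoid generated by $I\subseteq S$. If $g=ph$ in $M$, then $p$ is a \emph{prefix} of $g$, written $p\leq g$, and $h=p^{-1}g$ is a \emph{suffix} of $g$. A \emph{first letter} (resp.\ \emph{last letter}) of $g$ is an element of $S$ that is a prefix (resp.\ suffix) of $g$. Reversing words gives an anti-automorphism $g\mapsto g^*$ of $M$.

By~\cite{BS}, the monoid $M$ is cancellative, any two elements have a meet $g\wedge h$ for $\leq$, and any two elements with a common upper bound have a join $g\vee h$. In the latter case we define $g\bs h$ by
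\[
g\vee h=g\,(g\bs h).
\]
Whenever the left-hand sides are defined, one has
\begin{equation}\label{eq:Compl}
(gg')\bs h=g'\bs(g\bs h)\qquad\text{and}\qquad g\bs(hh')=(g\bs h)\,\big((h\bs g)\bs h'\big).
\end{equation}

We view $W$ as the subset of $M$ represented by the reduced words. It is closed under prefixes, suffixes and existing joins. On $W$, the order $\leq$ is the right weak order and $g\mapsto g^*$ is the inversion of the group $W$. If $W_I$ is finite, we denote its longest element by $\Delta_I$; it is the join of $I$.

Two facts from~\cite[\S2]{DH} are used below.
\begin{itemize}
\item Every Garside shadow contains every finite standard parabolic subgroup.
\item The inversion set of a join $u\vee v$ in $W$ consists of the roots in the cone spanned by the inversion sets of $u$ and $v$. Simple roots span extreme rays of the positive cone, so a first letter of $u\vee v$ is a first letter of $u$ or of $v$.
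\end{itemize}

\subsection{Heads}\label{sse:Heads}

Let $B$ be a Garside shadow, not necessarily finite. Since $B$ is closed under join, each $g\in M$ has a largest prefix $H^B(g)$ in $B$. Put
\[
H^B_0(g)=e,\qquad H^B_{d+1}(g)=H^B_d(g)\,H^B\big(H^B_d(g)^{-1}g\big).
\]
The elements $H^B_d(g)$ are the \emph{heads} of $g$. The nontrivial quotients of consecutive heads form the \emph{greedy normal form} $\nf_B(g)$, and $\|g\|_B$ is their number. We write $B^d$ for the set of products of $d$ elements of $B$.

\begin{prop}\label{prop:Heads}
Let $g,h\in M$, $s\in S$ and $d\in\mathbb N$.
\begin{enumerate}
\item If $h\in B^d$ and $g\vee h$ exists, then $g\bs h\in B^d$. In particular $B^d$ is closed under suffix.
\item $H^B_d(g)$ is the largest prefix of $g$ in $B^d$, and $\|g\|_B$ is the least $d$ with $g\in B^d$.
\item $H^B(gh)=H^B\big(g\,H^B(h)\big)$.
\item $H^B_d(sg)\leq s\,H^B_d(g)\leq H^B_{d+1}(sg)$.
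\end{enumerate}
\end{prop}
\begin{proof}
If $b\in B$, then $s\bs b$ is a suffix of $s\vee b\in B$. Part (1) follows by~\eqref{eq:Compl} and induction, first on $\ell(g)$ and then on $d$.

For (2), suppose $hb\leq g$ with $h\in B^{d-1}$ and $b\in B$. By induction, $h\leq p:=H^B_{d-1}(g)$. So $p\bs(hb)=(h^{-1}p)\bs b$ lies in $B$ and is a prefix of $p^{-1}g$. Hence $hb\leq H^B_d(g)$.

For (3), if $b\in B$ and $b\leq gh$, then $g\bs b$ is a prefix of $h$ lying in $B$, so $b\leq g\,H^B(h)$.

For (4), the element $s\bs H^B_d(sg)$ is a prefix of $g$ in $B^d$, and $s\,H^B_d(g)$ is a prefix of $sg$ in $B^{d+1}$. Now apply (2).
\end{proof}

By (3), a sequence $(b_1,\dots,b_k)$ in $B\setminus\{e\}$ is a greedy normal form if and only if $H^B(b_ib_{i+1})=b_i$ for all $i<k$.

\begin{ex}\label{ex:W}
For $B=W$ we get the classical normal form of $M$, see~\cite{Mi}. A sequence $(w_1,\dots,w_k)$ in $W\setminus\{e\}$ is normal if and only if every first letter of $w_{i+1}$ is a last letter of $w_i$. For any Garside shadow $B$, one has $H^B_d(g)\leq H^W_d(g)$ and $\|g\|_B\geq\|g\|_W$.
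\end{ex}

\subsection{Automatic structures}\label{sse:Auto}

Assume that $B$ is finite. Normality is a condition on consecutive factors, so the greedy normal forms constitute a regular language on the alphabet $B\setminus\{e\}$. Call a set of pairs of words \emph{regular} if it is recognized by a finite automaton that reads the two words synchronously, the shorter one being padded on the right with the symbol $e$.

\begin{defi}
The finite Garside shadow $B$ is \emph{biautomatic} if, for every $s\in S$, the sets
\[
\mathcal L_s=\{(\nf_B(g),\nf_B(sg))\mid g\in M\},\qquad
\mathcal R_s=\{(\nf_B(g),\nf_B(gs))\mid g\in M\}
\]
are regular.
\end{defi}

The set $\mathcal L_s$ is always regular. Indeed, by Proposition~\ref{prop:Heads}(4) the differences $H^B_d(sg)^{-1}sH^B_d(g)$ range over a finite subset of $M$, so an automaton can store them while checking that both words are normal. The same construction shows that $\mathcal R_s$ is regular as soon as the differences
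\[
H^B_d(g)^{-1}H^B_d(gs)\in M\qquad (g\in M,\ d\in\mathbb N)
\]
have bounded length.

\section{Low elements and right multiplication}\label{se:Low}

In this section we prove Theorem~\ref{thm:Main3}. Let $L$ be the set of low elements of $W$, that is, the elements whose inversion set consists of the roots in a cone spanned by small roots. It is a finite Garside shadow by~\cite[Theorem~1.1 and \S3.3]{DH}.

\subsection{Prefixes of $gs$}

\begin{prop}\label{prop:Cofactor}
Let $g\in M$, $s\in S$ and $h\leq gs$. Then $h=(h\wedge g)\,u$ with $u^*\in L$.
\end{prop}
\begin{proof}
Cancelling $h\wedge g$ on the left, we may assume that $h=u$ and $u\wedge g=e$. Write $gs=uk$. Then $sg^*=k^*u^*$, so $s\vee k^*$ exists and $sg^*=(s\vee k^*)\,x$ for some $x\in M$. Hence
\[
g^*=(s\bs k^*)\,x\qquad\text{and}\qquad u^*=(k^*\bs s)\,x .
\]
Thus $x^*$ is a common prefix of $g$ and $u$, and $x=e$. Therefore $u^*=k^*\bs s$, which lies in $L$ by Proposition~\ref{prop:Heads}(1).
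\end{proof}

It follows that the infinite shadow $W$ behaves well under right multiplication. So finiteness is essential in Theorem~\ref{thm:Main1}.

\begin{cor}\label{cor:W}
For all $g\in M$, $s\in S$ and $d\in\mathbb N$, one has $H^W_d(gs)=H^W_d(g)\,u$ with $u^*\in L$. Moreover $W$ satisfies $(\heartsuit)$ with $C=0$.
\end{cor}
\begin{proof}
The set $W^d$ is closed under suffix and under $g\mapsto g^*$, hence under prefix. This gives $(\heartsuit)$ and the equality $H^W_d(gs)\wedge g=H^W_d(g)$. Apply Proposition~\ref{prop:Cofactor}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main3}}

Suppose that $\mathcal R_s$ is recognized by an automaton with $C$ states, and that $\|g\|_B>\|gs\|_B+C$. While reading $(\nf_B(g),\nf_B(gs))$, the automaton runs through a loop after the second word has ended. Repeating this loop gives an element $g'\neq g$ with $g's=gs$, which contradicts cancellativity. As $S$ is finite, a biautomatic shadow satisfies $(\heartsuit)$.

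Conversely, assume $(\heartsuit)$. Let $\lambda$ and $\mu$ be the maximal lengths of the elements of $B$ and of $L$. Put $h=H^B_d(gs)$ and $v=h\wedge g$. By Proposition~\ref{prop:Cofactor}, $h=vu$ with $\ell(u)\leq\mu$. Applying $(\heartsuit)$ once for each letter of $u$ gives $\|v\|_B\leq d+\mu C$. Hence $v\leq H^B_{d+\mu C}(g)$, and
\[
\ell(h)\leq\ell(v)+\mu\leq \ell\big(H^B_d(g)\big)+\lambda\mu C+\mu .
\]
So the differences $H^B_d(g)^{-1}H^B_d(gs)$ have bounded length, and $\mathcal R_s$ is regular by~\S\ref{sse:Auto}. \qed

\smallskip

Before considering arbitrary shadows, we illustrate how $(\heartsuit)$ can fail for $L$ itself.

\begin{ex}[Low elements in type $\tilde C_2$]\label{ex:C2}
Let $S=\{a,b,c\}$ with $m_{ab}=m_{bc}=4$ and $m_{ac}=2$. The element $cbab$ is low, being a suffix of $a\vee cb=a\cdot cbab$.

Its prefix $cba$ is not low. Indeed, the last inversion of $cba$ is $\alpha_a+\sqrt2\,\alpha_b+2\alpha_c$. This root has inner product $1$ with $\alpha_c$, so it is not small, and it spans an extreme ray of the inversion cone; see~\cite[\S3.1 and \S4.2]{DH}. By symmetry $abc$ is not low, and hence neither is $babc$.

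Let $g=cba\cdot ab\cdot babc$. No braid relation applies to the $N$-th power of this word. A factorization of $g^N$ into low elements must therefore cut this word between any two equal consecutive letters, and inside each copy of $cba$ and of $babc$. So $\|g^N\|_L\geq 5N$. On the other hand, $baba$ is central in $M_{\{a,b\}}$, so
\[
g^Na=a\,(cbab\cdot ba\cdot ab\cdot c)^N
\]
and $\|g^Na\|_L\leq 4N+1$. Thus $L$ is not biautomatic.
\end{ex}

\section{Garside shadows in type $\tilde A_n$}\label{se:Affine}

Throughout this section $n\geq3$, and $S$ contains a subset $I=\{s_i\mid i\in\mathbb Z/(n+1)\}$ of type $\tilde A_n$. Thus $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$, and all other pairs of elements of $I$ commute. Define the \emph{run} of length $k$ starting at $i$ by
\[
r(i,k)=s_is_{i+1}\cdots s_{i+k-1}.
\]
No braid relation applies to this word, so the prefixes of a run are its initial segments. In view of Theorem~\ref{thm:Main3}, the following statement implies Theorem~\ref{thm:Main1}.

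\begin{thm}\label{thm:Runs}
A Garside shadow that satisfies $(\heartsuit)$ contains every run. In particular it is infinite.
\end{thm}

The proof is by induction on the length of the run. Closure under join and suffix accounts for every step except the one from a multiple $kn$ of $n$ to $kn+1$. That step is forced by $(\heartsuit)$.

\subsection{Joins with runs}\label{sse:Joins}

The letters of $r(i,n)$ generate a finite parabolic subgroup of type $A_n$, in which $s_j\,r(i,n)=r(i,n)\,s_{j-1}$ for $i<j<i+n$. Since $s_{j-1}=s_{j+n}$, induction on $k$ gives
\begin{equation}\label{eq:Slide}
s_j\,r(i,kn)=r(i,kn)\,s_{j+kn}\qquad (i<j<i+n).
\end{equation}

\begin{lem}\label{lem:Extend}
Let $B$ be a Garside shadow, $k\geq1$ and $1\leq m<n$. If $r(i,kn+m)\in B$, then $r(i,kn+m+1)\in B$.
\end{lem}
\begin{proof}
Put $i'=i+kn$. As $s_{i+m}$ is not a prefix of $r(i,kn)$, Equation~\eqref{eq:Slide} shows that $r(i,kn)\bs s_{i+m}=s_{i'+m}$. This letter commutes with every letter of $r(i',m)$ except the last, so $s_{i'+m}\vee r(i',m)=s_{i'+m}\,r(i',m+1)$. Therefore
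\[
s_{i+m}\vee r(i,kn+m)=r(i,kn)\,s_{i'+m}\,r(i',m+1)=s_{i+m}\,r(i,kn+m+1).
\]
This join lies in $B$, and so does its suffix $r(i,kn+m+1)$.
\end{proof}

Now fix $k\geq1$. To an index $i$ we attach the letters
\[
a=s_{i+kn-1},\qquad b=s_{i+kn},\qquad c=s_{i+kn+1}.
\]
They generate a parabolic subgroup of type $A_3$ with $ac=ca$. Its longest element is $\Delta=qb$, where
\[
q=acbac=abc\cdot ba .
\]
The first letters of $q$ are $a$ and $c$, and so are its last letters. We also put
\[
x_i=r(i,kn)\,bac,\qquad y_i=x_i\,b,\qquad v_i=s_is_{i-1}s_{i+1}s_i .
\]

\begin{lem}\label{lem:Identities}
The following hold in $M$.
\begin{enumerate}
\item $y_i=r(i,kn)\vee v_i$.
\item $x_i=s_is_{i-1}\,r(i+1,kn+1)$, and the last letter of this run is $c$.
\item $s_{i+1}\,y_i=y_i\,a$.
\end{enumerate}
\end{lem}
\begin{proof}
We compute $r(i,n)\bs v_i$ using~\eqref{eq:Compl}. First, $(s_is_{i+1})\bs v_i=s_{i-1}s_i$. The next letters $s_{i+2},\dots,s_{i+n-2}$, of which there are none if $n=3$, differ from and commute with both $s_{i-1}$ and $s_i$. The last letter is $s_{i+n-1}=s_{i-2}$, and a computation in type $A_3$ gives
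\[
s_{i-2}\bs(s_{i-1}s_i)=s_{i-1}s_{i-2}s_is_{i-1}=v_{i+n}.
\]
By induction $r(i,kn)\bs v_i=v_{i+kn}=bacb$, which proves (1).

Since $s_{i-1}=s_{i+n}$, Equation~\eqref{eq:Slide} gives $s_{i-1}\,r(i+1,kn)=r(i+1,kn)\,a$. Multiplying by $s_i$ on the left and by $c$ on the right gives (2).

For (3), combine $s_{i+1}\,r(i,kn)=r(i,kn)\,c$ with the identity $c\cdot bacb=bacb\cdot a$.
\end{proof}

\subsection{Test elements}\label{sse:Test}

In this subsection $B$ is a Garside shadow containing all runs of length $kn$. Each $v_i$ lies in a finite standard parabolic subgroup, so $y_i\in B$ by Lemma~\ref{lem:Identities}(1). By \S\ref{sse:Monoid}, the only first letter of $y_i$ is $s_i$. Hence its prefix $x_i$ lies in $W$ and has $s_i$ as its only first letter.

Put $K=kn+8=\ell(x_iq)$, and define
\[
\pi_i=x_i\,q\,a^K,\qquad u_i=s_{i+1}s_i,\qquad i^+=i+kn-1 .
\]
Note that $s_{i^+}=a$ and $u_{i^+}=ba$. Given $i_1$, let $i_{t+1}=i_t^+$ and set
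\[
g_N=\pi_{i_1}\pi_{i_2}\cdots\pi_{i_N}.
\]
By Example~\ref{ex:W}, $\nf_W(\pi_i)=(x_i,q,a,\dots,a)$, which has $K+2$ factors, and $\nf_W(g_N)$ is the concatenation of the sequences $\nf_W(\pi_{i_t})$.

The first lemma shows that two more letters on the right make $g_N$ short with respect to $B$.

\begin{lem}\label{lem:Upper}
One has $\|g_N\,u_{i_{N+1}}\|_B\leq N(K+2)+1$.
\end{lem}
\begin{proof}
Write $\Delta=ba\cdot q'$. Using $a^K\,ba=ba\,b^K$, and then Lemma~\ref{lem:Identities}(3), we get
\[
\pi_i\,u_{i^+}=x_i\,\Delta\,a\,b^K=y_i\,a\cdot q'\cdot ab\cdot b^{K-1}
=u_i\cdot (s_i^{-1}y_i)\cdot q'\cdot ab\cdot b^{K-1}.
\]
Here $s_i^{-1}y_i$ is a suffix of $y_i\in B$, while $q'$, $ab$ and $b$ lie in a finite standard parabolic subgroup. So $\pi_iu_{i^+}\in u_iB^{K+2}$. Iterating gives $g_Nu_{i_{N+1}}\in u_{i_1}B^{N(K+2)}$, and $u_{i_1}\in B$.
\end{proof}

The next two lemmas bound $\|g_N\|_B$ from below.

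\begin{lem}\label{lem:Additive}
One has $\|g_N\|_B\geq\|\pi_{i_1}\|_B+\dots+\|\pi_{i_N}\|_B$.
\end{lem}
\begin{proof}
Write $i=i_1$ and $g_N=\pi_ig'$. By induction on $N$, it suffices to show that $\pi_i$ is one of the heads $H^B_d(g_N)$. Since $x_iq$ is a product of $K$ letters,
\[
x_iq\leq H^B_K(g_N)\leq H^W_K(g_N)=x_i\,q\,a^{K-2}.
\]
So $H^B_K(g_N)=x_iqa^m$ for some $m\leq K-2$. For every $j\geq1$ we have $H^W(a^jg')=a$, and hence $H^B(a^jg')=a$. The next heads of $g_N$ are therefore $x_iqa^{m+1},\dots,x_iqa^K=\pi_i$.
\end{proof}

\begin{lem}\label{lem:Lower}
One has $\|\pi_i\|_B\geq K+2$. If equality holds, then $r(i+1,kn+1)\in B$.
\end{lem}
\begin{proof}
The inequality holds because $\|\pi_i\|_W=K+2$. Assume equality, and put $p=H^B(\pi_i)$. Then $p\leq H^W(\pi_i)=x_i$, and $p^{-1}\pi_i\in B^{K+1}\subseteq W^{K+1}$.

By Lemma~\ref{lem:Identities}(2), $x_i=x'c$ with $x'=s_is_{i-1}\,r(i+1,kn)$. We claim that $p\not\leq x'$. Otherwise $c\,q\,a^K$ would be a suffix of $p^{-1}\pi_i$, and so would lie in $W^{K+1}$. However, $cq=cabc\cdot ba$, and $cabc=abcb$ is a reduced word with last letter $b$. By Example~\ref{ex:W},
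\[
\nf_W(c\,q\,a^K)=(cabc,\ ba,\ a,\dots,a),
\]
which has $K+2$ factors. This proves the claim.

Both $p$ and $s_is_{i-1}$ are prefixes of $x_i$. So $(s_is_{i-1})\bs p$ exists and is a prefix of $r(i+1,kn+1)$. By the claim it is not a prefix of $r(i+1,kn)$, so it equals $r(i+1,kn+1)$. It lies in $B$ by Proposition~\ref{prop:Heads}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main1}}

\begin{proof}[Proof of Theorem~\ref{thm:Runs}]
Let $B$ satisfy $(\heartsuit)$ with constant $C$. The runs of length at most $n$ lie in finite standard parabolic subgroups, hence in $B$. Assume that $B$ contains all runs of length $kn$, where $k\geq1$. By Lemma~\ref{lem:Extend} and induction on $k$, it suffices to show that $B$ contains all runs of length $kn+1$.

Suppose that $r(i+1,kn+1)\notin B$. Form $g_N$ with $i_1=i$ and with $N$ a multiple of $n+1$. The indices $i_t$ form an arithmetic progression in $\mathbb Z/(n+1)$, so at least $N/(n+1)$ of $i_1,\dots,i_N$ are equal to $i$. Lemmas~\ref{lem:Additive} and~\ref{lem:Lower}, Condition~$(\heartsuit)$ and Lemma~\ref{lem:Upper} then give
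\[
N(K+2)+\frac{N}{n+1}\leq\|g_N\|_B\leq\|g_Nu_{i_{N+1}}\|_B+2C\leq N(K+2)+1+2C .
\]
This is false for large $N$.
\end{proof}

Theorem~\ref{thm:Main1} concerns the speed at which the normal forms are traversed. With one more commuting generator, a difference in speed becomes a distance between the paths themselves.

\begin{cor}\label{cor:Async}
Assume in addition that some $z\in S\setminus I$ commutes with every element of $I$, and let $B$ be a finite Garside shadow. In the Cayley graph of the Artin--Tits group generated by $I\cup\{z\}$, the Hausdorff distance between the set of heads of $h$ and the set of heads of $hs$ is unbounded as $h$ ranges over $M_{I\cup\{z\}}$ and $s$ over $I$.
\end{cor}
\begin{proof}
The test elements lie in $M_I$, so $\|g\|_B-\|gs\|_B$ is unbounded above for $g\in M_I$ and $s\in I$. Every element of $B\cap M_{I\cup\{z\}}$ has the form $w$ or $wz$ with $w\in B\cap M_I$. Hence Proposition~\ref{prop:Heads}(2) gives
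\[
H^B_d(gz^m)=H^B_d(g)\,z^{\min(d,m)}\qquad(g\in M_I).
\]
Take $m=\|g\|_B$ larger than $d=\|gs\|_B$, and let $h=gz^m$. Then $gsz^d$ is a head of $hs$. Suppose that it lies within distance $D$ of a head $H^B_j(g)z^j$ of $h$, where $j\leq m$. Counting the letters $z$ and the letters from $I$ separately gives $j\leq d+D$ and $\ell(H^B_j(g))\geq\ell(g)-D$. So $\|g\|_B\leq\|gs\|_B+2D$, and $D$ cannot be bounded.
\end{proof}

\section{Garside shadows in large type}\label{se:Large}

In this section $(W,S)$ is of large type, and we prove Theorem~\ref{thm:Main2}. An \emph{alternating word} is a word $sts\cdots$ in two distinct letters, possibly of length one.

\subsection{The smallest Garside shadow}

\begin{lem}\label{lem:NoJoin}
If $r,s,t\in S$ are pairwise distinct, then $rs$ and $t$ have no common upper bound in $M$.
\end{lem}
\begin{proof}
Among all such triples, choose a common upper bound $g$ of minimal length. Since $r,t\leq g$, we have $m_{rt}<\infty$ and $rtr\leq g$. Then $r^{-1}g$ is a shorter common upper bound of $tr$ and $s$, a contradiction.
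\end{proof}

Let $B$ be the union of the finite standard parabolic subgroups of rank at most two, together with the elements $r\Delta_{\{s,t\}}$ for which $r,s,t$ are distinct and $m_{rs}$, $m_{rt}$, $m_{st}$ are finite. The following description is due to Dehornoy, Dyer and Hohlweg~\cite{DDH}. We recall a proof.

\begin{prop}\label{prop:LargeShadow}
The set $B$ is the smallest Garside shadow in $(W,S)$.
\end{prop}
\begin{proof}
Every Garside shadow contains $B$, because $r\Delta_{\{s,t\}}=rs\vee rt$. This element has exactly two words and its proper suffixes lie in $W_{\{s,t\}}$, so $B$ is closed under suffix.

Let $b,b'\in B$ be incomparable and have a common upper bound. Suppose first that $s\leq b$ and $t\leq b'$ for some distinct $s,t\in S$. Then $m_{st}<\infty$. By Lemma~\ref{lem:NoJoin} and the form of the elements of $B$, both $b$ and $b'$ lie in $W_{\{s,t\}}$. So $b\vee b'=\Delta_{\{s,t\}}$.

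Otherwise $b$ and $b'$ have the same unique first letter $r$. As they are incomparable, there are distinct $s,t\in S$ with $rs\leq b$ and $rt\leq b'$, and then $m_{rs}$ and $m_{rt}$ are finite. The first case, applied to $r^{-1}b$ and $r^{-1}b'$, gives $b\vee b'=r\Delta_{\{s,t\}}\in B$.
\end{proof}

Note that a nontrivial element of $B$ represented by only one word is an alternating word.

\subsection{Moving a letter across an element}

The decomposition in the next lemma is a version, for positive words, of the critical sequences of Holt and Rees~\cite{HR}.

\begin{lem}\label{lem:Blocks}
Let $g,h\in M$ and $s,t\in S$ satisfy $gs=th$ and $t\not\leq g$. There are letters $t=t_0,t_1,\dots,t_k=s$, spherical pairs $T_i=\{t_{i-1},r_i\}$, and factorizations $g=g_1\cdots g_k$ and $h=h_1\cdots h_k$ such that
\begin{enumerate}[(i)]
\item $g_it_i=t_{i-1}h_i\in M_{T_i}$, with $r_i\leq g_i$ and $t_{i-1}\not\leq g_i$, for $1\leq i\leq k$;
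\item $r_{i+1}\notin T_i$ for $1\leq i<k$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\ell(g)$. If $g=e$, take $k=0$. Otherwise let $r_1$ be a first letter of $g$, and put $T=T_1=\{t,r_1\}$. Both letters are prefixes of $gs$, so $T$ is spherical and $\Delta_T\leq gs$.

Write $g=g_1g'$, where $g_1$ is the largest prefix of $g$ in $M_T$. No first letter of $g'$ lies in $T$. The element $w=g_1\bs\Delta_T$ lies in $W_T$ and is a prefix of $g's$. It is nontrivial because $t\not\leq g_1$.

We claim that $w$ is a single letter. This is clear if $g'=e$. If $g'\neq e$, then $w$ has a common upper bound with a letter outside $T$, so $\ell(w)=1$ by Lemma~\ref{lem:NoJoin}. Put $t_1=w$. Then $g_1t_1=th_1$ and $g's=t_1h'$ for some $h_1,h'\in M$ with $h=h_1h'$. Since $t_1\not\leq g'$, the induction hypothesis applies to $g'$.
\end{proof}

\begin{prop}\label{prop:NoGain}
If $gs=th$ and $t\not\leq g$, then $\|g\|_B\leq\|h\|_B$.
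\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{lem:Blocks} and first describe one block. Fix $i$. Write $\Delta=\Delta_{T_i}$ and $m=\ell(\Delta)\geq3$, and let $\tau$ be the automorphism of $M_{T_i}$ defined by $x\Delta=\Delta\tau(x)$.

Since $t_{i-1}\not\leq g_i$, the element $\Delta$ is not a factor of $g_i$, so $g_i$ has only one word. Cut this word between equal consecutive letters to get $g_i=f_1\cdots f_{c_i}$, where the $f_j$ are alternating words of length less than $m$. These words lie in $B$, so
\begin{equation}\label{eq:UpperLarge}
\|g\|_B\leq c_1+\dots+c_k .
\end{equation}

The element $g_it_i$ has two first letters, so a braid relation applies to the word $f_1\cdots f_{c_i}t_i$. This forces $f_{c_i}t_i=\Delta$, and hence
\[
h_i=(t_{i-1}^{-1}\Delta)\,\tau(f_1)\cdots\tau(f_{c_i-1}).
\]
The word $t_{i-1}^{-1}\Delta=r_it_{i-1}\cdots$ has length $m-1\geq2$ and ends with $\tau(r_i)$, which is the first letter of $\tau(f_1)$. So the displayed word for $h_i$ also consists of $c_i$ alternating words of length less than $m$, separated by $c_i-1$ pairs of equal consecutive letters. Its last letter $p_i$ differs from $t_i$, since otherwise cancelling $t_i$ in (i) would give $t_{i-1}\leq g_i$.

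Now concatenate these words to obtain a word for $h$. At the junction of $h_i$ and $h_{i+1}$ it reads
\[
\cdots p_i\,\big|\,r_{i+1}\,t_i\cdots .
\]
The three letters shown are distinct, because $T_i=\{p_i,t_i\}$ and $r_{i+1}\notin T_i$. The letter before $p_i$ lies in $T_i$, so it is not $r_{i+1}$. An alternating subword that crosses the junction therefore has length two. It follows that no braid relation applies, and this is the only word for $h$.

A factorization of $h$ into nontrivial elements of $B$ is thus a cutting of this word into alternating words. It must cut between any two equal consecutive letters. For each $i<k$, it must also cut at one of the two gaps inside $p_ir_{i+1}t_i$. These requirements concern pairwise disjoint sets of gaps, because every $h_i$ has length at least two. So for $k\geq1$ there are at least $\sum_i(c_i-1)+(k-1)$ cuts, and $\|h\|_B\geq c_1+\dots+c_k$. Comparing with~\eqref{eq:UpperLarge} finishes the proof; the case $k=0$ is trivial.
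\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main2}}

Let $\lambda$ be the maximal length of an element of $B$. By Theorem~\ref{thm:Main3}, it suffices to prove that $\|g\|_B\leq\|gs\|_B+\lambda$ for all $g\in M$ and $s\in S$. We use induction on $\ell(g)$. Put $b=H^B(gs)$.

If $b\leq g$, then $b=H^B(g)$. Removing $b$ on the left lowers both $\|g\|_B$ and $\|gs\|_B$ by one, and the induction hypothesis applies.

If $b\not\leq g$, put $p=b\wedge g$ and write $g=pg'$. Choose $t\in S$ with $pt\leq b$. Then $t\not\leq g'$, and $g's=th$ for a suffix $h$ of $gs$. Propositions~\ref{prop:NoGain} and~\ref{prop:Heads}(1) give
\[
\|g\|_B\leq\ell(p)+\|g'\|_B\leq\lambda+\|h\|_B\leq\lambda+\|gs\|_B .
\]
This proves Theorem~\ref{thm:Main2}. The types $\tilde A_1$ and $\tilde A_2$ are large, so Corollary~\ref{cor:Main} follows from Theorems~\ref{thm:Main1} and~\ref{thm:Main2}. \qed

\begin{thebibliography}{99}

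\bibitem{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{Ch} R.~Charney, \emph{Artin groups of finite type are biautomatic}, Math. Ann. \textbf{292} (1992), 671--683.

\bibitem{Found} P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer and J.~Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem{DDH} P.~Dehornoy, M.~Dyer and C.~Hohlweg, \emph{Garside families in Artin--Tits monoids and low elements in Coxeter groups}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 403--408.

\bibitem{DS} F.~Dos Santos, \emph{Garside shadows and biautomatic structures in Coxeter groups}, 2025.

\bibitem{DH} M.~Dyer and C.~Hohlweg, \emph{Small roots, low elements, and the weak order in Coxeter groups}, Adv. Math. \textbf{301} (2016), 739--784.

\bibitem{HR} D.~F.~Holt and S.~Rees, \emph{Artin groups of large type are shortlex automatic with regular geodesics}, Proc. Lond. Math. Soc. \textbf{104} (2012), 486--512.

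\bibitem{HO1} J.~Huang and D.~Osajda, \emph{Large-type Artin groups are systolic}, Proc. Lond. Math. Soc. \textbf{120} (2020), 95--123.

\bibitem{HO2} J.~Huang and D.~Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. \textbf{225} (2021), 395--426.

\bibitem{Mi} J.~Michel, \emph{A note on words in braid monoids}, J. Algebra \textbf{215} (1999), 366--377.

\bibitem{OAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OP} D.~Osajda and P.~Przytycki, \emph{Coxeter groups are biautomatic}, Invent. Math. (2025).

\end{thebibliography}

\end{document}
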